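# A Short Proof for Deterministic Online Service with Deadlines or Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

Touitou (STOC 2023) showed that online service with deadlines or delay has a deterministic polynomial-time algorithm with competitive ratio $O(\log\min\{n,m\})$, where $n$ is the size of the metric space and $m$ is the number of requests. We give a short proof of this theorem, using a different algorithm. The algorithm keeps a separate center for each distance scale, and the analysis shows that the offline solution cannot be cheap in two consecutive phases of one scale. The only external result we use is a constant-factor approximation for prize-collecting Steiner tree.

## 1 Introduction

*Online service with delay* is the problem of routing one server in a metric space while requests appear at its $n$ points. A request waits until the server reaches it, and is charged for the wait according to its own delay function. The objective is the distance traveled plus the total delay. In *online service with deadlines*, waiting is free, but every request has a time by which the server must reach it.

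Azar, Ganesh, Ge and Panigrahi [2] posed the problem and obtained a randomized ratio of $O(\log^4 n)$ through tree embeddings. Azar and Touitou [3] lowered this to $O(\log^2 n)$. For the line, Bienkowski, Kraska and Schmidt [6] gave a deterministic ratio logarithmic in the aspect ratio.

Touitou [11] then achieved $O(\log n)$ deterministically on every metric space. To our knowledge, this is still the best bound, and the proof in [11] is the only one available.

### 1.1 Our Results

We reprove the results of [11] in their strongest form. With $m$ denoting the number of requests, we obtain the following.

1. A deterministic polynomial-time algorithm for online service with delay, with ratio $O(\log\min\{n,m\})$. (Section 3.)
2. The same guarantee for online service with deadlines, by a reduction. (Section 4.)

The bounds are those of [11]; our contribution is the simpler algorithm and proof. One algorithm gives both the bound in $n$ and the bound in $m$.

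### 1.2 Our Techniques

**The earlier proof.** The algorithm of [11] measures all distance scales from the current location of the server. Each relocation can therefore change the effective levels of requests, and a counter for each request records how much of its delay has been paid for.

The analysis there treats primary and certified services separately, and splits the primary services further using a potential function. It builds two families of space-time cylinders, each with its own disjointness and charging arguments. Finally, it perforates the cylinders to remove the dependence on the aspect ratio.

**The algorithm.** We give each level $i$ its own center, which only services of level at least $i$ can move. Requests are kept in groups. A level-$i$ group triggers a service at a time when its recent delay forms a prize-collecting instance of value at least $3^i$, rooted at the level-$i$ center. The service moves this center to where that delay is concentrated. It also merges all groups of level at most $i$, wherever they are, into one group of level $i+1$.

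**Analysis.** Since merging ignores location, the phases of a level are simply disjoint time intervals. Suppose the offline solution pays little during a level-$i$ phase. Then its server is far from the center used in the phase, and near the center chosen at its end. This cannot happen in two consecutive level-$i$ phases. That one observation covers all services, so we need no potential function, counters or cylinders.

**Ideas from earlier work.** Levels that rise after a service, and the use of a prize-collecting algorithm to look ahead in time, are due to Azar and Touitou [4]. So is the idea of obtaining a logarithm by neglecting edges that are very cheap relative to a level; perforation plays this role in [11]. Confining a level to a ball, and relocating to a small ball that holds much of the delay, are due to Touitou [11]. We prove everything we need about these devices.

### 1.3 Related Work

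**Lower bounds.** Disser and Thelen [7] proved a logarithmic lower bound for a class of algorithms that includes the one in [11]. Whether an unrestricted algorithm can be constant-competitive is open.

**Network design with deadlines or delay.** The framework of [4] gives ratio $O(\log n)$ for Steiner tree with delay, in which the root never moves. On trees this is multilevel aggregation [5], for which Ahmadian et al. [1] recently obtained a ratio linear in the depth.

**Other service models.** Gupta, Kumar and Panigrahi [9] study several servers with deadlines. Touitou [12] studies the case in which future delay is hidden. Lu et al. [10] obtain constant ratios when each service pays only its maximum waiting time. Their analysis also charges over pairs of consecutive phases.

## 2 Preliminaries

The metric space is $(V,\delta)$, with $|V|=n\ge 2$ and aspect ratio $\Delta$. We write $B(v,r)$ for the closed ball of radius $r$ around $v$. The server starts at a point $s$, and its moves take no time.

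A request $q$ is released at time $r_q$ at a point, which we also call $q$. It is served at the first time $t\ge r_q$ at which the server visits this point, and then costs $d_q(t)$. The function $d_q$ is revealed at time $r_q$. As in [11], it is continuous, nondecreasing and unbounded, with $d_q(r_q)=0$. Appendix A removes the unboundedness assumption.

Releases at a given time precede all moves at that time. In running-time bounds, we count as one step the evaluation of a delay function, or finding the first time at which a sum of delay functions reaches a given value.

Fix an offline solution, of cost $\mathrm{OPT}=\mathrm{OPT}_{\rm move}+\mathrm{OPT}_{\rm delay}$. By the triangle inequality, we may assume that each of its moves ends at a request that it serves. The number $N$ of distinct points that its server ever occupies then satisfies
$$N\le\min\{n,m+1\}.$$

Trees are taken in the complete graph on $V$, and $\delta(T)$ is the weight of a tree $T$. Let $G$ be a set of requests and $U$ a tree or a set of points. Then $G\cap U$ and $G\setminus U$ denote the requests of $G$ located on and off $U$, respectively. For a function $\pi$ on requests, $\pi(G)=\sum_{q\in G}\pi(q)$.

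## 3 Online Service with Delay

This section proves the main theorem.

**Theorem 3.1.** *Online service with delay has a deterministic polynomial-time algorithm whose cost satisfies*
$$\mathrm{ALG}\le 624\,\big((\log_3N+5)\,\mathrm{OPT}_{\rm move}+\mathrm{OPT}_{\rm delay}\big).$$
*In particular, the algorithm is $O(\log\min\{n,m\})$-competitive.*

### 3.1 The Algorithm

**Prize-collecting Steiner tree.** For a request set $G$, penalties $\pi\ge0$ and a root $c\in V$, let
$$\mathrm{PC}(G,\pi;c)=\min_{\text{trees }T\ni c}\big(\delta(T)+\pi(G\setminus T)\big).$$
Goemans and Williamson [8] give a deterministic polynomial-time algorithm that finds a tree $T\ni c$ with $\delta(T)+\pi(G\setminus T)\le2\,\mathrm{PC}(G,\pi;c)$. We use it only in the following subroutine.

**Proposition 3.2 (time forwarding).** *Let $E$ be a set of requests released by time $t$, let $c\in V$, and let $\rho>0$. For $u\ge t$, put $\pi_u(q)=d_q(u)-d_q(t)$. A polynomial-time procedure $\mathrm{Forward}(E,t,c,\rho)$ returns a tree $T\ni c$ and a time $\tau\in(t,\infty]$ such that:*

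1. *$\delta(T)+\pi_u(E\setminus T)\le3\rho$ for every finite $u\in[t,\tau]$;*
2. *if $\tau<\infty$, then $\mathrm{PC}(E,\pi_\tau;c)\ge\rho$.*

*Proof.* Let $f_u(T)=\delta(T)+\pi_u(E\setminus T)$, which is continuous and nondecreasing in $u$. Start with $T=\{c\}$ and $u=t$, and repeat the following round.

- Advance $u$ until $f_u(T)=3\rho$. If this never happens, return $(T,\infty)$.
- Compute a 2-approximate tree $T'$ for the penalties $\pi_u$. If $f_u(T')\ge2\rho$, return $(T,u)$. Otherwise, replace $T$ by $T'$.

The output satisfies both properties. Every round starts with $f_u(T)<2\rho$. So, unless the round returns $\infty$, the penalties of $E\setminus T$ grow by more than $\rho$ in total, while each stays at most $3\rho$. Thus $\sum_{q\in E}\min\{\pi_u(q),3\rho\}$ grows by more than $\rho$. This sum never exceeds $3\rho|E|$, so there are at most $3|E|+1$ rounds. ∎

**Algorithm's description.** Every level $i\in\mathbb Z$ has a *center* $c_i$, initially $s$, and a ball $B_i=B(c_i,3^i)$.

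A request released at the server's location is served at once and discarded. All other released requests are partitioned into *groups*. Each group has a level, which is also the level of its members. The *penalty* $\pi(q)$ of a request is the growth of $d_q$ since $q$ joined its current group. To simplify the bookkeeping, requests remain in groups and keep gaining penalty even after they are served.

There are two kinds of groups.

- A *fresh group* collects newly released requests, and each level has at most one. The fresh group of level $i$ is *due* when its total penalty reaches $3^i$.
- A *batch* is created by a service, and is *due* at a time fixed at its creation.

A due group of level $i$ triggers a *service* of level $i$. If several groups are due together, we handle them in any order, skipping those that have been dissolved in the meantime.

> **Algorithm 1: Online Service with Delay**
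>
> **UponRequest**$(q)$, for $q$ not at the server's location:
>
> 1. Let $i$ be the largest level with $q\notin B_i$. Add $q$ to the fresh group of level $i$, creating this group if necessary.
>
> **UponDue**$(G)$, for a group $G$ of level $i$ at time $t$:
>
> 2. Among the points of the requests in $G$, choose $x$ to maximize $\pi\big(G\cap B(x,3^{i-1})\big)$.
> 3. Dissolve all groups of level at most $i$, and let $E$ be their union.
> 4. Let $(T,\tau)=\mathrm{Forward}(E,t,c_{i+1},3^{i+1})$. Make $E$ a batch of level $i+1$, due at time $\tau$.
> 5. Move to $c_{i+1}$, make a depth-first tour of $T$ back to $c_{i+1}$, and move to $x$.
> 6. Set $c_j\gets x$ for all $j\le i$.

### 3.2 Analysis

We bound the cost of the algorithm by the total weight of its services, where a level-$i$ service has weight $3^i$. We then show that a constant fraction of this weight can be charged to the offline solution.

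#### Basic Definitions and Properties

For a service $\lambda$, let $\ell_\lambda$ be its level, $t_\lambda$ its time, and $G_\lambda$ the group that triggered it. Let $\pi_\lambda$ be the penalties of $G_\lambda$ just before the service. Let $c_\lambda$ and $x_\lambda$ be the center of level $\ell_\lambda$ just before and just after the service. Put $W=\sum_\lambda3^{\ell_\lambda}$.

**Proposition 3.3.** *Between events, the server lies in every ball $B_k$, and a request of level $j$ lies in $B_k$ for all $k>j$. Moreover, Line 1 is well defined.*

*Proof.* We use induction on events; initially all centers are at the server's location. For large $k$ we have $B_k=V$. For small $k$, the ball $B_k$ is a single point, which must be the server's location. So the level in Line 1 exists, and its maximality gives the claim for the new request.

Now consider a service of level $i$. It leaves $B_k$ unchanged for $k>i$, and afterwards all requests have level above $i$. Since levels only rise, the claim about requests is preserved. The server ends at $x$, the point of a request that had level $i$. Hence $x\in B_k$ for $k>i$, while $x=c_k$ for $k\le i$. ∎

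**Proposition 3.4.** *Every service $\lambda$ satisfies $\mathrm{PC}(G_\lambda,\pi_\lambda;c_\lambda)\ge3^{\ell_\lambda}$.*

*Proof.* Let $i=\ell_\lambda$. Any service that changes $c_i$ dissolves all level-$i$ groups, so $c_i=c_\lambda$ throughout the life of $G_\lambda$. If $G_\lambda$ is a batch, the claim is Proposition 3.2(2). If it is fresh, all its members are farther than $3^i$ from $c_\lambda$. A tree containing $c_\lambda$ then either weighs more than $3^i$ or pays the entire penalty $3^i$. ∎

Let $\delta_{\min}$ be the smallest positive distance, and let $L$ be the weight of a minimum spanning tree of $V$.

**Proposition 3.5.** *The level $j$ of every group satisfies $\delta_{\min}/6\le3^j\le3L$. There are $O(m\log(n\Delta))$ services, and the algorithm runs in polynomial time.*

*Proof.* When $q$ joins the fresh group of level $j$, it and the server are at distinct points of $B_{j+1}$. Hence $\delta_{\min}\le2\cdot3^{j+1}$. Also, $3^j<\delta(q,c_j)\le L$. A batch of level $j$ comes from a service of level $j-1$, so it inherits the lower bound, and Proposition 3.4 gives $3^{j-1}\le L$.

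Thus only $O(\log(n\Delta))$ levels are used. The centers below them are at the server's location and those above them are at $s$, so neither need to be stored.

Each group triggers at most one service, and that service creates one batch, one level higher. The groups therefore form chains of increasing level, each starting at one of at most $m$ fresh groups. This bounds the number of services, and each takes polynomial time. ∎

**Lemma 3.6.** $\mathrm{ALG}\le26\,W$.

*Proof.* Charge to each service its movement, the delay paid in the batch it creates, and the delay paid in the fresh groups it dissolves. Delay functions are unbounded, so every fresh group is eventually dissolved, and all costs are charged.

Consider a service of level $i$. By Proposition 3.3, the moves to $c_{i+1}$ and to $x$ cost at most $3^{i+1}$ each. The tour costs $2\delta(T)$ and serves $E\cap T$. The new batch does not outlive $\tau$, so by Proposition 3.2(1) the delay paid in it is at most $3\cdot3^{i+1}-\delta(T)$. These costs total at most $8\cdot3^{i+1}$. The dissolved fresh groups add at most $\sum_{j\le i}3^j=\frac32\cdot3^i$. ∎

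#### Bounding Quiet Services

**Definition 3.7 (phases).** The *predecessor* of a service $\lambda$ is the last earlier service $\mu$ with $\ell_\mu\ge\ell_\lambda$. The *phase* of $\lambda$ is $I_\lambda=(t_\mu,t_\lambda]$, or $(-\infty,t_\lambda]$ if there is no predecessor.

Services of equal level have disjoint phases and distinct predecessors. Also, $c_\lambda=x_\mu$ if $\lambda$ has predecessor $\mu$, and $c_\lambda=s$ if it has none.

**Definition 3.8 (quiet and loud services).** Let $U_\lambda$ consist of the position of the offline server at the start of $I_\lambda$ and all points it moves to during $I_\lambda$. Let $S_\lambda$ be a minimum spanning tree of $U_\lambda$, and let $D_\lambda=\pi_\lambda(G_\lambda\setminus U_\lambda)$. The service $\lambda$ is *quiet* if
$$\delta(S_\lambda)+D_\lambda<3^{\ell_\lambda-1},$$
and *loud* otherwise. Let $W_{\rm loud}$ be the total weight of the loud services.

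**Proposition 3.9.** *If $\lambda$ is a quiet service of level $i$, then every $u\in U_\lambda$ satisfies*
$$\delta(u,x_\lambda)<2\cdot3^{i-1}<\delta(u,c_\lambda).$$

*Proof.* Put $r=3^{i-1}$ and omit the subscript $\lambda$. Joining $c$ to $S$ at $u$, if it is not already on $S$, gives a prize-collecting solution rooted at $c$. By Proposition 3.4,
$$3r\le\delta(u,c)+\delta(S)+D<\delta(u,c)+r.$$
This is the right-hand inequality.

Proposition 3.4, applied to the tree $\{c\}$, also gives $\pi(G)\ge3r$. As $D<r$, we get $\pi(G\cap U)>2r$. The diameter of $U$ is at most $\delta(S)<r$. So the ball of radius $r$ around any request of $G\cap U$ holds more than $2r$ of the penalty of $G$, and by Line 2 so does $B(x,r)$. Since less than $r$ of this penalty lies off $U$, the ball $B(x,r)$ meets $U$. Hence $\delta(u,x)\le\delta(S)+r<2r$. ∎

**Lemma 3.10.** $W\le4\,W_{\rm loud}$.

*Proof.* Let $\lambda$ be a quiet service of level $i$. It has a predecessor $\mu$, since otherwise $c_\lambda=s\in U_\lambda$, contrary to Proposition 3.9.

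Suppose that $\mu$ is also quiet and of level $i$. The position $u$ of the offline server after its moves at time $t_\mu$ belongs to both $U_\mu$ and $U_\lambda$. Applying Proposition 3.9 to both services gives
$$\delta(u,x_\mu)<2\cdot3^{i-1}<\delta(u,c_\lambda),$$
which is impossible because $x_\mu=c_\lambda$.

So the predecessor of a quiet service is either a loud service of the same level or a service of higher level. Each service is the predecessor of at most one service per level. Therefore
$$W-W_{\rm loud}\le W_{\rm loud}+\sum_\mu\sum_{i<\ell_\mu}3^i=W_{\rm loud}+\frac W2 .$$
Since $W$ is finite by Proposition 3.5, the lemma follows. ∎

#### Bounding Loud Services

**Proposition 3.11.** $\sum_\lambda D_\lambda\le\mathrm{OPT}_{\rm delay}$.

*Proof.* If $\lambda$ has a predecessor $\mu$, then just after $\mu$ all grouped requests have level above $\ell_\lambda$. Levels never fall, so every member of $G_\lambda$ was released during $I_\lambda$. The same holds trivially if there is no predecessor.

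A request $q\in G_\lambda\setminus U_\lambda$ therefore waits in the offline solution from its release through time $t_\lambda$. That solution pays $\pi_\lambda(q)$ for $q$ during the time $q$ spends in $G_\lambda$. A request is in one group at a time, and each group triggers at most one service, so no delay is counted twice. ∎

**Lemma 3.12.** $W_{\rm loud}\le6\big((\log_3N+5)\,\mathrm{OPT}_{\rm move}+\mathrm{OPT}_{\rm delay}\big)$.

*Proof.* Define the contribution of a move of length $y$ to level $i$ by
$$w_i(y)=\begin{cases}\min\{y,3^i\}&\text{if }y\ge3^i/(6N),\\0&\text{otherwise.}\end{cases}$$
The levels with $3^i\le y$ receive at most $\frac32y$ in total. At most $\log_3(6N)+1$ levels satisfy $y<3^i\le6Ny$, and each receives $y$. Higher levels receive nothing. Thus $\sum_iw_i(y)\le(\log_3N+5)\,y$.

For a service $\lambda$ of level $i$, let $M_\lambda$ be the total contribution to level $i$ of the offline moves during $I_\lambda$. Phases of one level are disjoint, so
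$$\sum_\lambda M_\lambda\le(\log_3N+5)\,\mathrm{OPT}_{\rm move}.\tag{1}$$

We claim that if $\lambda$ is loud, then
$$3^i\le6\,(M_\lambda+D_\lambda).\tag{2}$$
This is immediate if some offline move during $I_\lambda$ has length at least $3^i$. Otherwise, take a spanning tree of the connected graph that these moves form on $U_\lambda$. It has fewer than $N$ edges, so its edges shorter than $3^i/(6N)$ weigh at most $3^i/6$ together. Its other edges are counted in full in $M_\lambda$. Hence
$$3^i/3\le\delta(S_\lambda)+D_\lambda\le3^i/6+M_\lambda+D_\lambda,$$
which proves (2). Now sum (2) over the loud services, and apply (1) and Proposition 3.11. ∎

*Proof of Theorem 3.1.* Proposition 3.5 gives the running time. Lemmas 3.6, 3.10 and 3.12 give
$$\mathrm{ALG}\le26\,W\le104\,W_{\rm loud}\le624\,\big((\log_3N+5)\,\mathrm{OPT}_{\rm move}+\mathrm{OPT}_{\rm delay}\big).\qquad∎$$

## 4 Online Service with Deadlines

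Each request $q$ now comes with a deadline $e_q\ge r_q$ instead of a delay function.

**Theorem 4.1.** *Online service with deadlines has a deterministic polynomial-time $O(\log\min\{n,m\})$-competitive algorithm.*

*Proof.* First note that Algorithm 1 serves every request before its delay reaches $H=14L$. Indeed, a request joins at most one group per level, and pays at most $3\cdot3^j$ in a group of level $j$. By Proposition 3.5, these amounts sum to at most $3\cdot\frac32\cdot3L<H$.

We simulate Algorithm 1 on a stretched time axis, on which every deadline instant becomes a pause of unit length. Requests released at that instant arrive at the start of the pause. Write a stretched time as $(t,\theta)$, where $t$ is the real time and $\theta\in[0,1]$ is the offset into the pause, or $0$ if there is no pause. Give request $q$ the delay function
$$d_q(t,\theta)=\begin{cases}0&\text{if }t<e_q,\\ \theta H&\text{if }t=e_q,\\ H+t-e_q&\text{if }t>e_q.\end{cases}$$
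This function is continuous on the stretched axis, nondecreasing and unbounded. A pause added for a later request only inserts an interval on which the earlier delay functions are constant. It changes no earlier computation, so the simulation is online.

We execute each move simulated at $(t,\theta)$ at real time $t$. Every request is served before its delay reaches $H$, so all deadlines are met. Conversely, any solution that meets the deadlines has zero delay in the stretched instance if it makes its moves at offset $0$. Theorem 3.1 now gives the ratio. ∎

## 5 Conclusions and Future Directions

With one center per level, the theorem of [11] reduces to a comparison of consecutive phases. The logarithm arises only in inequality (1), where one offline move contributes to $O(\log N)$ levels. Offline delay is charged only once. An improved ratio would have to avoid this repeated use of offline movement, and the lower bound of [7] limits the kinds of algorithms that could do so. It would also be interesting to find an analogue of Proposition 3.9 for several servers.

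## A Extension to Bounded Delay

Suppose that delay functions may be bounded, and that a request may be left unserved at cost $\lim_{t\to\infty}d_q(t)$. Algorithm 1 remains $O(\log\min\{n,m\})$-competitive.

Unboundedness was used only in Lemma 3.6, to ensure that all fresh groups are dissolved. Each level $j$ may now have one fresh group that is never dissolved, and the delay paid in it is at most $3^j$. Let $K=\max\{W,\mathrm{OPT}\}$.

The levels with $3^j\le K$ add at most $\frac32K$ in total. If $3^j>K$, then no service has level $j$ or higher, so $c_j=s$ at all times. The members of the level-$j$ fresh group are then farther than $\mathrm{OPT}$ from $s$. The offline solution never reaches them, and pays all their delay. Hence
$$\mathrm{ALG}\le26\,W+\tfrac32K+\mathrm{OPT},$$
and Lemmas 3.10 and 3.12 bound $W$ as before.
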